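# Full exceptional collections on moduli stacks of rational stable maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Kontsevich stack $\overline{\mathcal M}_{0,n}(\mathbb P^r,d)$ has a full exceptional collection for all $n$, $r$ and $d$. The same holds for maps to products of projective spaces, for weighted quasimaps, and for the quotients by Young subgroups of $S_n$. The proof combines a semiorthogonal decomposition for quasimap wall-crossing, constructed étale-locally, with exceptional collections on noncommutative resolutions of quotients by $\mathrm{SL}_2$.

## 1. Introduction

We study the derived categories of moduli stacks of stable maps of genus zero. We work over $\mathbb C$ and write $\mathrm D(-)$ for the bounded derived category of coherent sheaves.

### 1.1. Context and motivation

In degree zero the moduli stack is $\overline M_{0,n}\times\mathbb P^r$. Full exceptional collections on $\overline M_{0,n}$ come from its descriptions as an iterated blowup, see Manin–Smirnov [MS]. Castravet and Tevelev [CT] constructed an $S_n$-invariant one, proving a conjecture of Manin and Orlov. As a consequence $[\overline M_{0,n}/S_n]$ has a full exceptional collection.

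In positive degree the rational cohomology of $\overline{\mathcal M}_{0,n}(\mathbb P^r,d)$ is spanned by algebraic classes [Op], so one can ask for a full exceptional collection here too. To our knowledge none was known in general. There are two difficulties. The natural birational contractions of this stack are weighted blowups whose centres intersect themselves. Moreover, without a marked point these contractions end at a quotient by $\mathrm{PGL}_2$, which has strictly semistable points in even degree.

### 1.2. Results

**Theorem A.** *Let $X$ be a product of projective spaces, $\beta$ an effective curve class and $n\ge0$, with $n\ge3$ if $\beta=0$. For every Young subgroup $\Gamma=S_{n_1}\times\dots\times S_{n_k}\subseteq S_n$, the category $\mathrm D([\overline{\mathcal M}_{0,n}(X,\beta)/\Gamma])$ has a full exceptional collection. In particular, so does $\mathrm D(\overline{\mathcal M}_{0,n}(\mathbb P^r,d))$.*

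Treating an unordered set of markings as a quasimap to $\mathbb P^0$ puts these stacks in a class which is closed under our induction. This is the class of stacks $\mathcal M(r,d,\varepsilon)$ of Definition 2.1, and we prove the following more general statement.

**Theorem B.** *Every stack $\mathcal M(r,d,\varepsilon)$ has a full exceptional collection.*

We lower the weights $\varepsilon$ until the stack is about to become empty. Each wall removes semiorthogonal components of the same kind and of smaller dimension (Theorem 3.3). What remains is a quotient by $\mathrm{PGL}_2$, or a partial resolution of one, and it is treated in Theorem 4.1 and Proposition 5.2.

**Remark 1.1.** The collections are in general not strong. For $\beta=0$ we get another proof that $[\overline M_{0,n}/S_n]$ has a full exceptional collection, but not the stronger invariance statement of [CT].

### 1.3. Relation to earlier works

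The intermediate moduli spaces and the weighted blowups between them are due to Mustață–Mustață [MM1, MM2], who used them to compute Chow rings. Ballard–Favero–Katzarkov [BFK] applied variation of GIT to spaces of weighted pointed curves. Halpern-Leistner–Kemboi [HLK] constructed full exceptional collections on a class of linear quotients by groups of rank two, for polarisations near the anticanonical one and with finite stabilisers.

We need arbitrary generic polarisations, and we need to allow infinite stabilisers. For this we use the noncommutative resolutions of Špenko–Van den Bergh [SV1] and Van den Bergh's method for the local cohomology of covariants [VdB]. Proposition 5.2 is analogous to the comparisons with Kirwan resolutions in [CT, SV2].

### 1.4. Structure of the paper

Section 2 introduces the stacks and the weighted blowup formula. Section 3 treats wall-crossing, and Section 4, which is independent of it, treats quotients by $\mathrm{SL}_2$. Section 5 completes the proofs, and Section 6 gives examples.

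## 2. Preliminaries

### 2.1. Weighted quasimaps

Fix a finite set $J$, vectors $r,d\in\mathbb N^J$, and weights $\varepsilon\in\mathbb R_{>0}^J$. A *quasimap* consists of a connected projective nodal curve $C$ of genus zero, line bundles $L_j$ of degree $d_j$, and sections
$$s_j=(s_{j,0},\dots,s_{j,r_j})\in H^0(C,L_j)^{r_j+1}\qquad(j\in J),$$
such that each $s_j$ is nonzero at all nodes and generic points. The *type* of a smooth point $p$ is $(\operatorname{ord}_ps_j)_j$, and the type of a component $C'$ is $(\deg L_j|_{C'})_j$. The *weight* of a type $e$ is $\varepsilon\cdot e$. The stack of quasimaps is smooth, since $H^1(C,L_j)=0$.

**Definition 2.1.** Assume $\varepsilon\cdot d>2$. Then $\mathcal M(r,d,\varepsilon)$ is the stack of quasimaps such that

1. every smooth point has weight at most $1$;
2. for every component, its weight plus its number of nodes exceeds $2$.

This stack depends on $\varepsilon$ only through the set of types $e\le d$ with $\varepsilon\cdot e\le1$. By decreasing $\varepsilon$ slightly and perturbing it, we can take the weights to be rational. We can equally take them *generic*, meaning linearly independent over $\mathbb Q$.

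By [CKM], $\mathcal M(r,d,\varepsilon)$ is a proper Deligne–Mumford stack. It is empty if $r_j=0$, $d_j>0$ and $\varepsilon_j>1$ for some $j$. The stack in Theorem A is obtained by taking one index of weight $3$ for each factor of $X$, and one index with $(r_j,d_j,\varepsilon_j)=(0,n_i,1)$ for each factor $S_{n_i}$ of $\Gamma$.

### 2.2. Tails

For $0\ne e\in\mathbb N^J$, let $A_e$ be the space of tuples of polynomials $(f_j,g_{j,1},\dots,g_{j,r_j})_{j\in J}$ in $z$ such that $f_j$ is monic of degree $e_j$, $\deg g_{j,l}<e_j$, and the roots of $\prod_jf_j$ sum to zero. Let $t\in\mathbb G_m$ act on the polynomials with index $j$ by $h(z)\mapsto t^{e_j}h(z/t)$. Then $A_e$ is a vector space with origin $(z^{e_j},0,\dots,0)_j$. Its weights are positive, and their sum is
$$\kappa(e)=\sum_j(r_j+1)\binom{e_j+1}{2}-1.$$

Consider quasimaps of degree $e$ on $\mathbb P^1$ which have no zero at $\infty$ and take there a prescribed value $(1:q_{j,1}:\dots:q_{j,r_j})_j$. The formula
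$$s_{j,0}=f_j,\qquad s_{j,l}=q_{j,l}f_j+g_{j,l}\tag{2.1}$$
identifies their groupoid, modulo automorphisms of $(\mathbb P^1,\infty)$, with $[A_e/\mathbb G_m](\mathbb C)$. Only the origin gives a quasimap with a point of type $e$.

### 2.3. Weighted blowups

Let $A\neq0$ be a representation of $\mathbb G_m$ with positive weights of sum $\kappa$. Its weighted blowup is
$$\widetilde A=[((A\setminus0)\times\mathbb A^1)/\mathbb G_m]\longrightarrow A,\qquad(v,t)\mapsto t\cdot v,$$
where $\mathbb A^1$ has weight $-1$. The exceptional divisor is $\mathcal P(A)=[(A\setminus0)/\mathbb G_m]$, with normal bundle $\mathcal O(-1)$. We have
$$\mathrm R\Gamma(\mathcal P(A),\mathcal O(i))=\mathbb C[A]_i\qquad(i>-\kappa).\tag{2.2}$$

Let $U$ be a separated Deligne–Mumford stack of finite type, and let $\varphi=(\varphi_1,\dots,\varphi_h)\colon U\to A^h$ be smooth. Put $\widetilde U=U\times_{A^h}\widetilde A^h$, with exceptional divisors $E_1,\dots,E_h$. For $\mu\in\{0,\dots,\kappa-1\}^h$ let
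$$U_\mu=\bigcap_{\mu_i>0}\varphi_i^{-1}(0),\qquad E_\mu=\bigcap_{\mu_i>0}E_i.$$
Define $\Phi_\mu\colon\mathrm D(U_\mu)\to\mathrm D(\widetilde U)$ by pulling back to $E_\mu$, tensoring with $\mathcal O(\sum\mu_iE_i)$ and pushing forward. The following weighted form of Orlov's formula [Or] is well known.

**Lemma 2.2.** *The functors $\Phi_\mu$ are fully faithful and their images generate $\mathrm D(\widetilde U)$. There are no nonzero morphisms from the image of $\Phi_\mu$ to that of $\Phi_{\mu'}$ unless $\mu_i\ge\mu'_i$ for all $i$.*

*Proof.* Suppose $h=1$, and write $p\colon E\to U_1$ for the projection. By (2.2), $\Phi_0$ is fully faithful, and $\mathrm{RHom}(\Phi_0F,\Phi_\mu F')=0$ for $\mu>0$. For $0<\mu\le\mu'$, the complex $\mathrm{RHom}(\Phi_\mu F,\Phi_{\mu'}F')$ is an extension of
$$\mathrm{RHom}_E(p^*F,p^*F'(\mu-\mu'))\quad\text{and}\quad\mathrm{RHom}_E(p^*F,p^*F'(\mu-\mu'-1))[-1].$$
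So (2.2) gives full faithfulness and semiorthogonality.

The images generate all objects $\Phi_0F\otimes\mathcal O(iE)$ with $0\le i<\kappa$. By the Koszul complex of the coordinates on $A$, they generate these objects for every $i\in\mathbb Z$. As $\widetilde U$ is quasi-affine over $U\times B\mathbb G_m$, the orthogonal of the images is zero.

In general $\Phi_\mu$ is a composition of such functors, and the blowups can be performed in any order. If $\mu_i<\mu_i'$, perform the $i$th one last. ∎

## 3. Crossing a wall

This section compares the derived categories on the two sides of a wall.

**Situation 3.1.** Let $\varepsilon$ be generic with $\varepsilon\cdot d>2$. Let $e\le d$ be a type with $\varepsilon\cdot e=1$, necessarily unique, and assume $A=A_e\neq0$. Put $\kappa=\kappa(e)$ and
$$\mathcal M_-=\mathcal M(r,d,\varepsilon),\qquad\mathcal M_+=\mathcal M(r,d,(1+\delta)\varepsilon)\qquad(0<\delta\ll1).$$

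Points of type $e$, which we call *critical*, are allowed only in $\mathcal M_-$. Components of type $e$ with one node, which we call *tails*, are allowed only in $\mathcal M_+$. The contraction morphism $\mathcal M_+\to\mathcal M_-$ replaces each tail by a critical point [MM2, CK]. On the universal curve it twists $L_j$ by $e_j$ times the divisor of tails, and then contracts that divisor.

### 3.1. The local structure

**Lemma 3.2.** *Let $\xi\in\mathcal M_-(\mathbb C)$ have $h$ critical points. There are an étale neighbourhood $U$ of $\xi$ and a smooth morphism $\varphi\colon U\to A^h$ such that*

1. *the critical points over $u\in U$ correspond to the indices $i$ with $\varphi_i(u)=0$;*
2. *$\mathcal M_+\times_{\mathcal M_-}U\cong\widetilde U$ over $U$.*

*Proof.* Let $p_1,\dots,p_h$ be the critical points. After a linear change of coordinates on each $\mathbb P^{r_j}$, the section $s_{j,0}$ is nonzero at the nodes and has order exactly $e_j$ at each $p_i$.

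Over a small étale neighbourhood $U$, choose morphisms $z_i$ from the universal curve to $\mathbb P^1_U$ which are isomorphisms near $p_i$, with $z_i(p_i)\neq\infty$. The part of $\operatorname{div}(s_{j,0})$ specialising to $p_i$ is defined by a monic polynomial $f_j(z_i)$ of degree $e_j$. The polar part of $s_{j,l}/s_{j,0}$ along it is $g_{j,l}/f_j$, with $\deg g_{j,l}<e_j$. Translate $z_i$ so that the roots of $\prod_j f_j$ sum to zero. This defines $\varphi_i\colon U\to A$. By semicontinuity of the type, (1) holds after shrinking $U$.

On the fixed curve $C$ underlying $\xi$, we can move the divisors $\operatorname{div}(s_{j,0})$ arbitrarily. We can also prescribe the polar parts, since $H^1(C,\mathcal O_C)=0$. A first-order change of $z_i$ does not affect $d\varphi_i$ at $\xi$, because the condition $\varphi_i=0$ is independent of the coordinate. Thus $d\varphi$ is surjective at $\xi$, and we may assume $\varphi$ smooth.

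Write $\widetilde U=[\widehat U/\mathbb G_m^h]$, where $\widehat U$ parametrises $u\in U$ together with pairs $(v_i,t_i)$ such that $v_i\ne0$ and $\varphi_i(u)=t_i\cdot v_i$. Blow up the universal curve over $\widehat U$ along the loci $z_i=t_i=0$. Over $t_i=0$ this creates a component with coordinate $\zeta=z_i/t_i$.

Near $p_i$, in a suitable trivialisation, $s_j=(f_j,\ q_{j,l}f_j+g_{j,l})$ with $q_{j,l}$ regular. If $v_i=(f'_j,g'_{j,l})$, then
$$f_j(z_i)=t_i^{e_j}f'_j(\zeta),\qquad g_{j,l}(z_i)=t_i^{e_j}g'_{j,l}(\zeta).$$
So $s_j$ is divisible by the $e_j$th power of the equation of the exceptional divisor. The quotient is nonzero at the new node, and restricts on the new component to the quasimap (2.1) given by $v_i$. No critical point remains, as $v_i\neq0$.

The construction is $\mathbb G_m^h$-equivariant and yields a morphism $\widetilde U\to\mathcal M_+\times_{\mathcal M_-}U$. By §2.2 it is an equivalence on groupoids of $\mathbb C$-points. Both stacks are smooth, and both are proper over $U$. The morphism is therefore representable, finite and bijective onto a normal stack, and hence an isomorphism. ∎

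### 3.2. The decomposition

Let $k=(k_1,\dots,k_{\kappa-1})\in\mathbb N^{\kappa-1}$ satisfy $|k|e\le d$, where $|k|=\sum k_l$. Let $\mathcal M_k$ be the stack of Definition 2.1 obtained from $\mathcal M_-$ by replacing $d$ with $d-|k|e$ and adding, for each $l$, an index with target $\mathbb P^0$, degree $k_l$ and weight $1$. The total weight is unchanged, and $\mathcal M_0=\mathcal M_-$.

**Theorem 3.3.** *The category $\mathrm D(\mathcal M_+)$ has a semiorthogonal decomposition with one component $\mathrm D(\mathcal M_k)$ for each $k$. For $k\ne0$ the stack $\mathcal M_k$ is empty or has smaller dimension than $\mathcal M_+$.*

*Proof.* The new sections $\sigma_l$ have simple and pairwise disjoint zeros, at which no $s_j$ vanishes. Replacing $s_j$ by $s_j\prod_l\sigma_l^{e_j}$ defines a representable morphism $\mathcal M_k\to\mathcal M_-$. Its fibres parametrise choices of disjoint sets of $k_1,\dots,k_{\kappa-1}$ critical points.

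On a chart as in Lemma 3.2 we therefore have a finite bijective morphism
$$\coprod_\mu U_\mu\longrightarrow\mathcal M_k\times_{\mathcal M_-}U,\tag{3.1}$$
where $\mu$ runs over the vectors taking each value $l>0$ exactly $k_l$ times. The target is smooth, so (3.1) is an isomorphism. This proves the claim on dimensions.

Let $\mathcal E_k=(\mathcal M_k\times_{\mathcal M_-}\mathcal M_+)_{\rm red}$. Over $U$ it is $\coprod_\mu E_\mu$. The divisor $E_i$ is the reduced preimage of the branch $\varphi_i^{-1}(0)$, so it is independent of the choice of $\varphi$. Hence the line bundles $\mathcal O(\sum\mu_iE_i)|_{E_\mu}$ glue canonically to a line bundle on $\mathcal E_k$. Using it as a kernel gives a functor $\Phi_k\colon\mathrm D(\mathcal M_k)\to\mathrm D(\mathcal M_+)$, whose base change to $U$ is $\bigoplus_\mu\Phi_\mu$.

These functors have right adjoints, and both the functors and their adjoints commute with étale base change on $\mathcal M_-$. Full faithfulness, semiorthogonality and vanishing of the common orthogonal can thus be checked on the charts; this is conservative descent [BS].

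Order the $k$ by decreasing value of $\sum_l lk_l=\sum_i\mu_i$. If $\mu\neq\mu'$ and $\sum\mu_i\le\sum\mu_i'$, then $\mu_i<\mu'_i$ for some $i$. All three properties now follow from Lemma 2.2. ∎

## 4. Quotients by $\mathrm{SL}_2$

Let $G=\mathrm{SL}_2$ and let $V_\ell$ be the space of binary forms of degree $\ell$. In this section all $d_j$ are positive, and $J$ may be empty. Put
$$R_j=V_{d_j}^{\oplus(r_j+1)},\qquad R=\bigoplus_jR_j,\qquad Y=\prod_j\mathbb P(R_j),\qquad\mathbb T=\mathbb G_m^J.$$
Weights of representations refer to the diagonal torus of $G$. We write $R^0$, $R^{>0}$, and so on, for sums of weight spaces. Set
$$N_j=\dim R_j,\qquad\rho_j=\dim R_j^{\le0},\qquad\eta=(\text{sum of the positive weights of }R)-2.$$

By the Hilbert–Mumford criterion, the semistable locus $Y^{ss}(\varepsilon)$ consists of the quasimaps on $\mathbb P^1$ whose points all have weight at most $\frac12\varepsilon\cdot d$. For $m\geq-1$, let
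$$\mathcal W_m(Y,\varepsilon)\subseteq\mathrm D([Y^{ss}(\varepsilon)/G])$$
be the thick subcategory generated by the bundles $V_\ell(k)=V_\ell\otimes\mathcal O(k)$ with $\ell\le m$ and $k\in\mathbb Z^J$. Its graded Hom spaces are finite-dimensional, since the GIT quotient is projective. The section is devoted to the following result.

**Theorem 4.1.** *If $\varepsilon$ is generic and $m\ge\lfloor\eta/2\rfloor$, then $\mathcal W_m(Y,\varepsilon)$ has a full exceptional collection.*

### 4.1. Changing the window

Let $P\subset G$ be the Borel subgroup with root of weight $2$, and let $\chi_w$ be its character of weight $w$. We use two standard facts.

- A representation of $P$ with weights $\le0$ has the same $P$-cohomology as its weight zero part.
- The derived induction of $\chi_w$ to $G$ is $V_{-w}$ for $w\le0$, zero for $w=1$, and $V_{w-2}[-1]$ for $w\ge2$.

Let $Q\subseteq R$ be a $(P\times\mathbb T)$-stable subspace containing $R^{>0}$. For $M\ge0$, let $K(Q,M)$ be the pushforward of $\mathcal O\otimes\chi_{-M}$ along $G\times_PQ\to R$. Resolving $G\times_PQ\subseteq\mathbb P^1\times R$ by a Koszul complex, we see that $K(Q,M)$ is an iterated extension of the objects
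$$\mathrm{RInd}(\chi_{-M+w})\otimes\mathcal O(-k),\tag{4.1}$$
one for each basis vector of $\bigwedge(R/Q)^\vee$. Here $k$ is the multidegree of the vector and $w\in[0,\eta+2]$ is its weight.

Let $U\subseteq R$ be the preimage of a $\mathbb T$-stable open subset of $R/\!/G$. Examples are $R$ itself and the cone over $Y^{ss}(\varepsilon)$. Define $\mathcal W_m(U)\subseteq\mathrm D([U/G\times\mathbb T])$ by the same generators as before, and put $Z=[(U\cap R^0)/\mathbb T]$. For the cone over $Y^{ss}(\varepsilon)$, the stack $Z$ is $\prod_j\mathbb P^{r_j}$ if all $d_j$ are even, and is empty otherwise.

**Lemma 4.2.** *If $M>\eta/2$, there is a semiorthogonal decomposition*
$$\mathcal W_M(U)=\langle\mathrm D(Z),\mathcal W_{M-1}(U)\rangle.$$
*For $m\ge\lfloor\eta/2\rfloor$, an object lies in $\mathcal W_m(U)$ if and only if its restriction to $Z$ has weights in $[-m,m]$.*

*Proof.* We have $U\cap R^{\ge0}=(U\cap R^0)\times R^{>0}$. Define a functor $\iota$ on $\mathrm D(Z)$ by pulling back to this space, tensoring with $\chi_{-M}$ and pushing forward to $[U/G\times\mathbb T]$. Functions on $R^{>0}$ have weights $\le0$, so adjunction gives
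$$\mathrm{RHom}(F,\iota F')=\mathrm{RHom}_Z((F|_Z)^{-M},F')\qquad(F\in\mathcal W_M(U)).\tag{4.2}$$
In particular the image of $\iota$ is right orthogonal to $\mathcal W_{M-1}(U)$.

By (4.1) and the inequality $\eta-M<M$, the cone of the natural map $V_M\otimes\mathcal O\to\iota\mathcal O=K(R^{\geq0},M)|_U$ lies in $\mathcal W_{M-1}(U)$. Together with (4.2), this shows that $\iota$ is fully faithful on the generators $\mathcal O(k)$ of $\mathrm D(Z)$, and it gives the decomposition.

Since $U$ is smooth and quasi-affine, every object $F$ lies in some $\mathcal W_M(U)$. By (4.2) its component in $\mathrm D(Z)$ is $(F|_Z)^{-M}$. Descending induction on $M$ proves the last claim. ∎

### 4.2. Degrees of syzygies

In §§4.2 and 4.3 we assume $\eta\ge0$ and set
$$m=\lfloor\eta/2\rfloor,\qquad m^\circ=\eta-1-m.$$
Thus $m^\circ=m$ for odd $\eta$, and $m^\circ=m-1$ for even $\eta$. Fix an index $1\in J$. All modules are $\mathbb Z^J$-graded, but *degree* will mean the degree in the coordinates of $R_1$. Let $I=\mathbb C[R]^G$, with maximal graded ideal $\mathfrak m$, and let $I(\ell)=(V_\ell\otimes\mathbb C[R])^G$.

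The next lemma is an instance of the method of [VdB].

**Lemma 4.3.** *Let $\mathcal N\subset R$ be the nullcone. There is an equivariant morphism of complexes of $\mathbb C[R]$-modules*
$$\mathrm R\Gamma_{\mathcal N}\mathcal O_R\longrightarrow\mathrm R\Gamma_{0}\mathcal O_R[3]$$
*which is an isomorphism on the $V_\ell$-isotypic components for $\ell<\eta$. The complex $\mathrm R\Gamma_{\mathfrak m}I(\ell)$ lives in degrees $\le-N_1$ for $\ell<\eta$, and in degrees $\le-\rho_1$ for $\ell=\eta$.*

*Proof.* Let $S=G\times_PR^{>0}\subset\mathbb P^1\times R$, and let $\pi$ be the projection to $R$. A nonzero form of degree $d$ has at most one root of multiplicity greater than $d/2$. So $S\to\mathcal N$ is bijective away from the origin, over which the fibre is $\mathbb P^1$.

The trace map between the topological dualising complexes of $S$ and $\mathcal N$ therefore has fibre $\mathbb C_0[2]$. By the Riemann–Hilbert correspondence we get a triangle of equivariant D-modules
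$$\mathrm R\Gamma_0\mathcal O_R[2]\longrightarrow\pi_+\mathrm R\Gamma_S\mathcal O[1]\longrightarrow\mathrm R\Gamma_{\mathcal N}\mathcal O_R .$$

Compute $\pi_+$ by the relative de Rham complex, and filter by order of pole along $S$. The $V_\ell$-isotypic component of the middle term is then built from the $P$-cohomology of
$$V_\ell\otimes\chi_{2i}\otimes\mathbb C[R^{>0}]\otimes\operatorname{Sym}(R/R^{>0})\otimes\det(R/R^{>0}),\qquad i=0,1.$$
All weights here are at most $\ell-\eta$. For $\ell<\eta$ the cohomology vanishes. For $\ell=\eta$ only $\operatorname{Sym}(R^0)\otimes\det(R/R^{>0})$ contributes, and it lives in degrees $\le-\rho_1$. Finally, $\mathrm R\Gamma_0\mathcal O_R$ lives in degrees $\le-N_1$. ∎

Let $\Lambda=\operatorname{End}_{\mathbb C[R]}(\bigoplus_{\ell\le m}V_\ell\otimes\mathbb C[R])^G$. Then $\mathcal W_m(R)$ is the category of perfect graded $\Lambda$-modules. Write $P_\ell$ for the projective module corresponding to $V_\ell\otimes\mathcal O$, and $\Sigma_\ell$ for its simple quotient. Self-duality of the $V_\ell$ gives a graded anti-automorphism of $\Lambda$ preserving the indices $\ell$.

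**Lemma 4.4.** *The minimal projective resolution of each $\Sigma_\ell$ is finite, and its generators have degree at most $N_1$.*

*Proof.* By Lemma 4.2 the inclusion of $\mathcal W_m(R)$ has a right adjoint. It sends $V_\ell\otimes\mathcal O_0$ to $\Sigma_\ell$, so the resolution is finite.

Suppose that $\eta$ is even. By (4.1), $K(R^{>0},m)$ lies in $\mathcal W_m(R)$ and has generators of degree at most $\rho_1$. By adjunction it corresponds to $\Sigma_m$. The anti-automorphism of $\Lambda$ makes Tor between simple modules symmetric. Hence $P_m$ occurs in the resolution of any $\Sigma_\ell$ only in degrees at most $\rho_1\le N_1$.

Now let $\eta$ have either parity, and let $a\le m^\circ$. As an $I$-module, $P_a$ is a sum of modules $I(c)$ with $c<\eta$. By Lemma 4.3, $\mathrm R\Gamma_{\mathfrak m}P_a$ is a shift of the graded dual of a projective module, that is, of an injective module. Its socle has degree $-N_1$. Therefore
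$$\mathrm{RHom}_\Lambda(\Sigma_\ell,P_a)=\mathrm{RHom}_\Lambda(\Sigma_\ell,\mathrm R\Gamma_{\mathfrak m}P_a)\tag{4.3}$$
lives in degree $-N_1$.

Let $D$ be the largest degree of a generator in the resolution of $\Sigma_\ell$, and suppose $D>N_1$. The generators of degree $D$ form a nonzero minimal complex $F$ of projective modules over the degree zero subalgebra $\Lambda_0$. By the second paragraph, only indices $a\le m^\circ$ occur in $F$. The degree $-D$ part of (4.3) is $\mathrm{RHom}_{\Lambda_0}(F,(P_a)_0)$, and it vanishes for all these $a$. Thus $\mathrm{RHom}(F,F)=0$, a contradiction. ∎

### 4.3. A factor of small weight

Write $R=R_1\oplus R'$ and $Y=\mathbb P(R_1)\times Y'$. Let $\varepsilon=(\varepsilon_1,\varepsilon')$, with $\varepsilon'$ generic and $\varepsilon_1>0$ sufficiently small. Put $\mathcal W'_a=\mathcal W_a(Y',\varepsilon')$. For $F\in\mathcal W'_a$, let $F\{i\}$ be its pullback twisted by $\mathcal O_{\mathbb P(R_1)}(i)$.

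**Proposition 4.5.** *Pullback is fully faithful on $\mathcal W'_m$, and*
$$\mathcal W_m(Y,\varepsilon)=\big\langle\mathcal W'_m\{0\},\dots,\mathcal W'_m\{\rho_1-1\},\ \mathcal W'_{m^\circ}\{\rho_1\},\dots,\mathcal W'_{m^\circ}\{N_1-1\}\big\rangle .$$

*Proof.* Put $Q=R_1^{>0}\oplus R'^{\ge0}$. By the Hilbert–Mumford criterion, $(v,v')$ is semistable if and only if $v'$ is semistable, $v\ne0$, and $(v,v')\notin GQ$. Let $I_+\subset I$ be the ideal of elements of positive degree. It vanishes where $v=0$ and on $GQ$, and it does not vanish at any semistable point. So the semistable locus is the complement of $V(I_+)$ in the locus where $v'$ is semistable.

*Semiorthogonality.* The degree $i$ part of $\mathrm R\Gamma_{I_+}I(\ell)$ has finitely generated graded cohomology over $\mathbb C[R']^G$. Its local cohomology at the origin is the degree $i$ part of $\mathrm R\Gamma_{\mathfrak m}I(\ell)$, so it vanishes whenever the latter does.

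Let $F\in\mathcal W'_a$ and $F'\in\mathcal W'_b$ with $a,b\le m$. Suppose that $i>-\rho_1$, or that $i>-N_1$ and $a+b<\eta$. By Lemma 4.3, removing $V(I_+)$ does not change $\mathrm{RHom}(F\{0\},F'\{i\})$. This complex is therefore zero for $i<0$ and equals $\mathrm{RHom}(F,F')$ for $i=0$. As $m+m^\circ<\eta$, full faithfulness and semiorthogonality follow.

*Generation.* For $\ell\le m$, consider the quotient of $P_\ell$ by its part of positive degree. Computing Tor with the resolutions of Lemma 4.4, we find that its minimal resolution is finite and has generators of degree at most $N_1$. Its only generator of degree zero is that of $P_\ell$.

The module is annihilated by $I_+$, so the corresponding complex of bundles is exact on $Y^{ss}(\varepsilon)$. Thus $\mathcal W'_m\{0\}$ is generated by the $\mathcal W'_m\{i\}$ with $-N_1\le i\le-1$. Twisting and dualising, we see that the $\mathcal W_m'\{i\}$ with $0\le i<N_1$ generate $\mathcal W_m(Y,\varepsilon)$. This settles the case of odd $\eta$.

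For even $\eta$, consider $K(Q,m)$, which vanishes on $Y^{ss}(\varepsilon)$. By (4.1) it is built from objects of $\mathcal W'_m\{i\}$ with $-\rho_1\le i\le0$. The part with $i=0$ consists of one copy of $V_m\otimes\mathcal O$ and objects of $\mathcal W'_{m-1}\{0\}$. Hence $\mathcal W'_m\{i\}$ is generated by $\mathcal W'_{m-1}\{i\}$ and the preceding $\rho_1$ twists of $\mathcal W'_m$. Apply this for $i=N_1-1,\dots,\rho_1$. ∎

### 4.4. Proof of Theorem 4.1

We recall the wall-crossing theorem of [HL, BFK] for $G=\mathrm{SL}_2$. Let $X$ be a smooth quasi-projective $G$-variety, and $B$ a component of the fixed locus of the diagonal torus. Suppose that its attracting and repelling loci induce closed Kempf–Ness strata $S_+$ and $S_-$. Let $\eta_\pm$ be the absolute values of the weights of the determinants of their conormal bundles along $B$, and assume $\eta_+\ge\eta_-$. Then there are full subcategories $\mathcal G_-\subseteq\mathcal G_+$ of $\mathrm D([X/G])$ with the following properties.

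- Restriction gives equivalences $\mathcal G_\pm\simeq\mathrm D([(X\setminus S_\pm)/G])$.
- The category $\mathcal G_+$ has a semiorthogonal decomposition into $\mathcal G_-$ and $\eta_+-\eta_-$ copies of $\mathrm D(B)$, the latter supported on $S_+\cup S_-$.

*Proof of Theorem 4.1.* By Lemma 4.2 we may assume $m=\lfloor\eta/2\rfloor$. If $\eta<0$, which includes the case $J=\emptyset$, the category is zero. So assume $\eta\ge0$, and argue by induction on $|J|$.

Move the weights along $\varepsilon(s)=\varepsilon-sN$, where $N=(N_j)_j$, until one coordinate becomes zero. By genericity only one does, say the first, and the remaining coordinates $\varepsilon'$ are generic.

On the way, the semistable locus changes only when $\varepsilon(s)\cdot c=0$ for a nonzero vector $c=2e-d$ with $0\le e\le d$. Replacing $e$ by $d-e$ if necessary, assume $\varepsilon\cdot c>0$. Then $N\cdot c>0$.

In $Y^{ss}(\varepsilon(s))$, let $S_+$ and $S_-$ be the loci of quasimaps having a point of type $e$ and $d-e$ respectively. They are closed, and they are Kempf–Ness strata before and after the wall respectively. They come from the same fixed component $B\cong\prod_j\mathbb P^{r_j}$. Letting $w$ run over the weights of $R_j$, we have
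$$\eta_+=\sum_j\sum_{w<c_j}(c_j-w)-2,\qquad\eta_-=\sum_j\sum_{w>c_j}(w-c_j)-2.$$
Hence $\eta_+-\eta_-=N\cdot c>0$.

The sets $S_+\cup S_-$ for different $c$ are disjoint, so we can cross them one at a time. They are also disjoint from $Z$. By the last claim of Lemma 4.2, the wall-crossing theorem therefore restricts to the categories $\mathcal W_m$. The category before the wall decomposes into the one after the wall and copies of $\mathrm D(B)$.

After the last wall, Proposition 4.5 applies. If $\eta'$ denotes the invariant $\eta$ of $R'$, then $\eta'<\eta$, and so $m\geq m^\circ\ge\lfloor\eta'/2\rfloor$. All components have full exceptional collections by induction. ∎

## 5. The first chamber

Let all $d_j$ be positive, let $\varepsilon$ be generic with $\varepsilon\cdot d=2$, and put
$$\mathcal M=\mathcal M(r,d,(1+\delta)\varepsilon),\qquad\mathcal Y=[Y^{ss}(\varepsilon)/\mathrm{PGL}_2]\qquad(0<\delta\ll1).$$
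Weights of points and components will refer to $\varepsilon$. The stack $\mathcal M$ parametrises quasimaps all of whose points have weight less than $1$, on curves which are either irreducible or consist of two components of type $d/2$.

The centre of $\mathrm{SL}_2$ splits $\mathcal W_m(Y,\varepsilon)$ into two completely orthogonal summands. Exceptional objects are indecomposable, so Theorem 4.1 holds for each summand. If some $d_j$ is odd, then $\mathcal M=\mathcal Y$ and $Z=\emptyset$. In that case $\mathrm D(\mathcal M)$ is one of the summands by Lemma 4.2, and it has a full exceptional collection.

Now let $d=2e$, $A=A_e$ and $\kappa=\kappa(e)=\eta/2$. If $A=0$ then $\mathcal M$ is empty, so assume $\kappa\geq1$. Let $\mathcal W\subseteq\mathrm D(\mathcal Y)$ consist of the objects whose weights on $Z=\prod_j\mathbb P^{r_j}$, for the torus of $\mathrm{PGL}_2$, have absolute value less than $\kappa$. This is a summand of $\mathcal W_{\eta-1}(Y,\varepsilon)$, so it has a full exceptional collection. It remains to compare it with $\mathrm D(\mathcal M)$.

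### 5.1. A common local model

Let $\mathfrak M$ be the stack defined like $\mathcal M$, except that points of weight $1$ are allowed. It is smooth and contains both $\mathcal M$ and $\mathcal Y$ as open substacks. Let $\overline Y=Y^{ss}(\varepsilon)/\!/\mathrm{PGL}_2$. It contains $Z$ as the image of the strictly semistable locus.

For a standard affine chart $Z_0\subseteq Z$, put $T=A\times A\times\mathbb A^1\times Z_0$, with coordinates $(v^+,v^-,t,q)$. Let $H=\mathbb G_m^2\rtimes\mathbb Z/2$. The two copies of $\mathbb G_m$ scale $v^+$ and $v^-$ and act on $t$ with weight $(-1,-1)$. The involution exchanges $v^+$ and $v^-$.

**Lemma 5.1.** *The morphism $\mathcal Y\to\overline Y$ extends to $\mathfrak M$, and $\mathfrak M=\mathcal M=\mathcal Y$ over $\overline Y\setminus Z$. Every point of $Z$ has an étale neighbourhood $\overline U\to\overline Y$, with $\overline U$ open in some $T/\!/H$, such that*
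$$\mathfrak M\times_{\overline Y}\overline U\cong[T_{\overline U}/H].$$
*In this chart $\mathcal Y=\{t\ne0\}$ and $\mathcal M=\{v^+\ne0,\ v^-\ne0\}$.*

*Proof.* Consider the curves $z_+z_-=t$ in $\mathbb P^1\times\mathbb P^1$. Evaluate the polynomials $v^\pm=(f_j^\pm,g_{j,l}^\pm)$ at $1/z_\pm$, and define sections of $\mathcal O(e_j,e_j)$ by
$$s_{j,0}=f_j^+f_j^-,\qquad s_{j,l}=q_{j,l}f_j^+f_j^-+g_{j,l}^+f_j^-+f_j^+g_{j,l}^- .$$
This family over $T$ is $H$-equivariant.

For $t=1$ it gives a morphism to $Y$ near $0\times0\times Z_0$. The morphism is equivariant for $\mathbb G_m\rtimes\mathbb Z/2$, the stabiliser in $\mathrm{PGL}_2$ of the points of $Z$. Without the two conditions on sums of roots, its differential along $Z_0$ would be an isomorphism. Those two conditions cut out a complement to the tangent space of the orbit.

Restriction to $t=1$ identifies $T/\!/H$ with the quotient of this slice by $\mathbb G_m\rtimes\mathbb Z/2$. Luna's fundamental lemma [Lu] now gives an étale morphism $\overline U\to\overline Y$ over which $\mathcal Y$ is the part $\{t\neq0\}$ of $[T_{\overline U}/H]$. The preimage of $Z$ in $\overline U$ is the open subset $Z_1=Z_0\cap\overline U$ of $Z_0$.

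By §2.2, the divisor $\{t=0\}$ parametrises exactly the groupoid of reducible objects of $\mathfrak M$ whose node maps to $Z_1$. Thus $[T_{\overline U}/H]\to\mathfrak M$ is representable and quasi-finite. It is étale in codimension one, because $t$ is the smoothing parameter of the node. By purity it is étale.

These charts cover $\mathfrak M\setminus\mathcal Y$, so the morphism to $\overline Y$ extends. The induced morphism $[T_{\overline U}/H]\to\mathfrak M\times_{\overline Y}\overline U$ is étale and is an equivalence on $\mathbb C$-points. It is therefore an isomorphism. ∎

### 5.2. Comparison of the categories

**Proposition 5.2.** *The category $\mathrm D(\mathcal M)$ has a semiorthogonal decomposition into $\mathcal W$, $\binom{\kappa-1}2$ copies of $\mathrm D(Z)$, and $\kappa-1$ copies of $\mathrm D(Z\times B(\mathbb Z/2))$.*

*Proof.* We compute on the étale double covers $[T_{\overline U}/\mathbb G_m^2]$ of the charts. This suffices, since morphisms on a chart are the $\mathbb Z/2$-invariant ones, and every object is a summand of the pushforward of its pullback. The covers carry line bundles $\mathcal O(a,b)$. Before localising to $\overline U$, the sections of $\mathcal O(a,b)$ are
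$$\bigoplus_{i\ge0}\mathbb C[A]_{a+i}\otimes\mathbb C[A]_{b+i}\otimes\mathbb C[Z_0]\,t^i.\tag{5.1}$$

Let
$$\Omega=\{(a,b):0\le a,b<\kappa,\ \min(a,b)=0\}.$$
Let $\mathcal H\subseteq\mathrm D(\mathfrak M)$ consist of the objects whose restrictions to the fixed loci $v^\pm=t=0$ involve only characters in $\Omega$. Taking minimal resolutions shows that, locally near a point of $Z\subset\overline Y$, each such object is a finite complex of sums of bundles $\mathcal O(a,b)$ with $(a,b)\in\Omega$.

*Restriction to $\mathcal Y$.* Inverting $t$ adds the terms with $i<0$ to (5.1). If $(a,b)$ is a difference of two elements of $\Omega$, then $\min(a,b)\le0$, and these terms vanish. So $\mathcal H\to\mathcal W$ is fully faithful. It is locally essentially surjective, again by minimal resolutions, since $a-b$ takes every value of absolute value less than $\kappa$ on $\Omega$. Both categories, with their standard enhancements, satisfy étale descent over $\overline Y$. Hence $\mathcal H\simeq\mathcal W$.

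*Restriction to $\mathcal M$.* On $\mathcal M$ the cohomology of $\mathcal O(a,b)$ is given by (5.1) with each $\mathbb C[A]_c$ replaced by $\mathrm R\Gamma(\mathcal P(A),\mathcal O(c))$. By (2.2) nothing changes for $a,b>-\kappa$. So $\mathcal H\to\mathrm D(\mathcal M)$ is fully faithful.

*The remaining components.* Let $E\subset\mathcal M$ be the divisor of reducible curves. On the double cover of a chart it is $\mathcal P(A)\times\mathcal P(A)\times Z_1$, with normal bundle $\mathcal O(-1,-1)$. Consider the sheaves $\mathcal O_E(a,b)$ with $0\le a,b\le\kappa-2$. The exact sequences
$$0\to\mathcal O(a+1,b+1)\xrightarrow{\,t\,}\mathcal O(a,b)\to\mathcal O_E(a,b)\to0\tag{5.2}$$
and (2.2) give the following.

- Each $\mathcal O_E(a,b)$ defines a fully faithful functor from $\mathrm D(Z_1)$.
- $\mathrm{RHom}(\mathcal O_E(a,b),\mathcal O_E(a',b'))=0$ if $a'<a$ or $b'<b$.
- $\mathrm{RHom}(\mathcal O_E(a,b),\mathcal O(a',b'))=0$ if $(a',b')\in\Omega$.

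By (5.2), these sheaves and the bundles indexed by $\Omega$ generate all $\mathcal O(a,b)$ with $0\le a,b<\kappa$. By the Koszul complexes of $v^+$ and $v^-$, they generate the whole category.

Globally, let $\widetilde E\to E$ be the double cover ordering the two components. The bundles $\mathcal O(1,0)$ and $\mathcal O(0,1)$ on $\widetilde E$ are the cotangent lines at the node. Evaluation at the node gives morphisms $\widetilde E\to Z$ and $E\to Z\times B(\mathbb Z/2)$.

For $a<b$, the bundle $\mathcal O(a,b)$ on $\widetilde E$ thus defines a functor $\mathrm D(Z)\to\mathrm D(\mathcal M)$. For $a=b$ it descends to $E$ and defines a functor $\mathrm D(Z\times B(\mathbb Z/2))\to\mathrm D(\mathcal M)$. By the local computation these functors are fully faithful, and their images are semiorthogonal when ordered by increasing $a+b$. The images are admissible, as all the stacks involved are smooth and proper. An object is right orthogonal to them exactly when it lies locally in the image of $\mathcal H$. By descent it then lies in that image globally. ∎

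### 5.3. Proof of Theorems A and B

We prove Theorem B by induction on the dimension. An index with $d_j=0$ contributes a direct factor $\mathbb P^{r_j}$, so we may assume that all $d_j$ are positive. We may also assume that $\varepsilon$ is generic and that the stack is nonempty.

Consider the stacks $\mathcal M(r,d,t\varepsilon)$ for $2/(\varepsilon\cdot d)<t\le1$. For $t$ near the lower end they have full exceptional collections, by Proposition 5.2 and the discussion preceding §5.1.

As $t$ increases, the stack changes at finitely many values $t<1$, at which $t\varepsilon\cdot e=1$ for a type $e\leq d$. Here $A_e\ne0$. Otherwise $e$ would be a unit vector at an index with $r_j=0$ and $\varepsilon_j>1$, and $\mathcal M(r,d,\varepsilon)$ would be empty.

So Theorem 3.3 applies at each wall. It adds components $\mathrm D(\mathcal M_k)$ of smaller dimension, and these have full exceptional collections by induction. This proves Theorem B. Theorem A is the special case described in §2.1. ∎

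## 6. Examples

The proof determines the length of the collections. We record two cases which can be checked independently.

**Example 6.1.** For $\overline{\mathcal M}_{0,0}(\mathbb P^r,2)$ with $r\geq1$ there is no wall that changes the stack, and $\kappa=r$. Proposition 4.5 and Lemma 4.2 give $(r+1)(2r+1)$ objects in $\mathcal W$. Proposition 5.2 adds $(r+1)\big(\binom{r-1}2+2(r-1)\big)$ objects, for a total of
$$\tfrac12\,r(r+1)(r+5).$$
For $r=2$ this is $21$. The stack is then the square root stack of the variety of complete conics along the divisor of double lines. That variety and that divisor have Euler characteristics $12$ and $9$.

**Example 6.2.** For $[\overline M_{0,5}/S_5]$ the first chamber is the stack of stable binary quintics. Here $\eta=7$, and Proposition 4.5 gives the twelve bundles $V_\ell(k)$ with $\ell\le3$, $0\le k\le5$ and $\ell+k$ even. There is one wall, with $e=2$ and $\kappa=2$. It contributes the weighted projective line $\mathcal P(2,3)$ and $B(\mathbb Z/2)$, so the length is $12+5+2=19$.

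The invariant collection on the quintic del Pezzo surface has three orbits, with stabilisers $S_5$, $S_5$ and $S_4$. It gives the same count, $7+7+5$.
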